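# Patterns of Full Reflection of Stationary Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each regular uncountable $\mu$, consider the cofinalities $\theta<\mu$ such that every stationary subset of $\mu^+$ of points of cofinality $\theta$ reflects at almost all points of cofinality $\mu$. Jech and Shelah found one restriction on these sets of cofinalities. Relative to infinitely many supercompact cardinals, we prove that there is no other: every pattern that obeys it can be realized, at all cardinals simultaneously. Below $\aleph_\omega$ we also determine the possible patterns of full reflection in stationary parts of the top cofinality.

## 1. Introduction

The letters $\theta,\sigma,\mu,\nu,\lambda$ denote infinite regular cardinals, and $S^\lambda_\theta=\{\alpha<\lambda:\operatorname{cf}\alpha=\theta\}$. For $S\subseteq\lambda$, let $Tr(S)$ be the set of $\alpha<\lambda$ of uncountable cofinality in which $S\cap\alpha$ is stationary. These are the points where $S$ *reflects*. Given stationary $S,A\subseteq\lambda$, we say that $S$ *reflects fully in* $A$ when $A\setminus Tr(S)$ is nonstationary.

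We ask for which collections of triples $\theta<\sigma<\lambda$ it is possible that all stationary subsets of $S^\lambda_\theta$ reflect fully in $S^\lambda_\sigma$. A counting argument from [6] excludes most triples.

**Proposition 1.1.** *If $\theta<\sigma$ and $\sigma^+<\lambda$, then some stationary subset of $S^\lambda_\theta$ fails to reflect fully in $S^\lambda_\sigma$.*

**Proof.** Otherwise $\sigma^+$ disjoint stationary subsets of $S^\lambda_\theta$ would reflect at a common point of cofinality $\sigma$. Such a point has a club of size $\sigma$. $\square$

Accordingly, call $\lambda$ *eligible* if $\lambda=\mu^+$ for a regular uncountable $\mu$, and write $\mu=\lambda^-$. Call the other regular uncountable cardinals *initial*. For eligible $\lambda=\mu^+$ let

$$F(\lambda)=\{\theta<\mu:\text{every stationary }S\subseteq S^\lambda_\theta\text{ reflects fully in }S^\lambda_\mu\},$$

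$$R(\lambda)=\{\theta<\mu:\text{every stationary }S\subseteq S^\lambda_\theta\text{ reflects at some point of }S^\lambda_\mu\}.$$

For initial $\lambda$ let both sets be empty.

Baumgartner [1] proved the consistency of $\aleph_0\in R(\aleph_2)$, and Magidor [8] that of $\aleph_0\in F(\aleph_2)$. From infinitely many supercompact cardinals, Jech and Shelah [6] obtained a model with $F(\aleph_2)=\{\aleph_0\}$ and $F(\aleph_n)=\{\aleph_0,\dots,\aleph_{n-3}\}$ for $n\ge3$. Their pattern cannot be enlarged, because of the following restriction, which they proved for the $\aleph_n$:

$$\text{if }\mu\in F(\mu^{++}),\text{ then }F(\mu^+)=\emptyset.\tag{$*$}$$

Cummings and Wylie [4] built a model in which full reflection below $\aleph_\omega$ is maximal in another direction. For ordinary reflection, Cummings and Shelah [3] separated the cofinalities at $\aleph_3$, and Friedman and Levine [5] proved an Easton-style theorem for one fixed cofinality.

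We show that $(*)$ is the only restriction on the whole function $F$. This follows from a finer theorem, in which different parts of $S^\lambda_\mu$ may behave differently.

Let $\lambda=\mu^+$ be eligible. The *type* of a stationary $A\subseteq S^\lambda_\mu$ is the set of $\theta<\mu$ such that every stationary subset of $S^\lambda_\theta$ reflects fully in $A$. Call $A$ *homogeneous* if all its stationary subsets have the same type. The *spectrum* $Sp(\lambda)$ is the set of types of homogeneous sets. Types can only grow when $A$ shrinks, so for $\lambda<\aleph_\omega$ every stationary $A\subseteq S^\lambda_\mu$ has a homogeneous subset.

A *system* assigns to each eligible $\lambda$ a nonempty family $\mathcal T_\lambda$ of sets of regular cardinals below $\lambda^-$. Put $U_\lambda=\bigcup\mathcal T_\lambda$ for eligible $\lambda$, and $U_\lambda=\emptyset$ for initial $\lambda$. For $\sigma<\lambda$ put

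$$L(\lambda,\sigma)=\bigcap\{U_\nu:\sigma<\nu\le\lambda,\ \nu\text{ regular}\}.$$

The system is *admissible* if for every eligible $\lambda$:

**(A1)** if $\lambda^-\in U_{\lambda^+}$, then $\emptyset\in\mathcal T_\lambda$;

**(A2)** if $\sigma\in t\in\mathcal T_\lambda$, then $L(\lambda,\sigma)\subseteq t$.

We work in Gödel–Bernays set theory with global choice. An increasing continuous sequence of cardinals $\langle\kappa_\alpha:\alpha\in Ord\rangle$ with $\kappa_0=\aleph_0$ is *suitable* if

- $\kappa_{\alpha+1}=\kappa_\alpha^+$ when $\alpha=0$ or $\kappa_\alpha$ is singular;
- $\kappa_{\alpha+1}$ is ${<}\kappa_{\alpha+2}$-supercompact in all other cases.

Let $K$ be the class of regular $\kappa_\alpha$. It will become the class of all infinite regular cardinals. When a pattern is specified in the ground model, "regular" is therefore read as "in $K$", and $\mu^+$ as the next member of $K$.

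The consistency of this hypothesis, together with GCH, follows from that of the hypothesis of the Main Theorem of [6]. Indeed, let $\delta_0<\delta_1<\cdots$ be supercompact. We may assume GCH by [9]. For $\gamma<\delta_0$, consider the $\Sigma_2$ statement "there is an increasing $\omega$-sequence above $\gamma$, each term of which is supercompact up to the next". It is true, so it holds in $V_{\delta_0}$. Hence $V_{\delta_0}$ carries a suitable sequence.

**1.2 Main Theorem.** *Assume GCH. Let $\langle\kappa_\alpha\rangle$ be suitable and let $\langle\mathcal T_\lambda\rangle$ be admissible. There is a class generic extension satisfying ZFC and GCH in which $\kappa_\alpha=\aleph_\alpha$ for all $\alpha$, the infinite regular cardinals are the members of $K$, and the following hold.*

*(a) For each eligible $\lambda=\mu^+$ there is a partition of $S^\lambda_\mu$ into stationary sets $A_t$, $t\in\mathcal T_\lambda$, with the following property for all $\theta<\mu$. If $\theta\in t$, then every stationary subset of $S^\lambda_\theta$ reflects fully in $A_t$. If $\theta\notin t$, then some stationary subset of $S^\lambda_\theta$ reflects at no point of $A_t$.*

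*(b) For $\theta<\sigma<\lambda$, every stationary subset of $S^\lambda_\theta$ reflects at some point of $S^\lambda_\sigma$ if and only if $\theta\in L(\lambda,\sigma)$.*

Since $|\mathcal T_\lambda|<\lambda$, in this model

$$Sp(\lambda)=\mathcal T_\lambda,\qquad F(\lambda)=\bigcap\mathcal T_\lambda,\qquad R(\lambda)=\bigcup\mathcal T_\lambda .$$

Call a pattern given in the ground model *realizable* if it holds in a generic extension with the cardinals and regular cardinals just described.

**1.3 Corollary.** *Assume GCH and fix a suitable sequence. For eligible $\lambda$ let $F_0(\lambda)\subseteq R_0(\lambda)$ be sets of regular cardinals below $\lambda^-$, and for initial $\lambda$ let both be empty.*

*(a) $F=F_0$ is realizable if and only if $F_0$ satisfies $(*)$.*

*(b) $(F,R)=(F_0,R_0)$ is realizable if and only if the following two conditions hold:*

- *if $\mu\in R_0(\mu^{++})$, then $F_0(\mu^+)=\emptyset$;*
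- *if $\sigma\in F_0(\lambda)$ and $\theta\in R_0(\nu)$ for all regular $\nu\in(\sigma,\lambda]$, then $\theta\in F_0(\lambda)$.*

*(c) A sequence of families of types is realizable as $\langle Sp(\aleph_n):2\le n<\omega\rangle$ if and only if the families are nonempty and satisfy (A1) and (A2).*

**Proof.** For sufficiency in (a), take $\mathcal T_\lambda=\{F_0(\lambda)\}$. Then (A1) is $(*)$, and (A2) holds because $L(\lambda,\sigma)\subseteq U_\lambda$. In (b), take $\mathcal T_\lambda=\{F_0(\lambda),R_0(\lambda)\}$. In (c), continue the sequence with $\mathcal T_\lambda=\{\emptyset\}$. Necessity follows from the next proposition, because every type at $\nu$ is contained in $R(\nu)$. $\square$

**1.4 Proposition (ZFC).** *(a) If $\mu$ is uncountable and $\mu\in R(\mu^{++})$, then $\emptyset\in Sp(\mu^+)$. In particular $F(\mu^+)=\emptyset$.*

*(b) Suppose that $\sigma<\lambda$ and that $\theta\in R(\nu)$ for all regular $\nu\in(\sigma,\lambda]$. Then every stationary subset of $S^\lambda_\theta$ reflects at stationarily many points of $S^\lambda_\sigma$, and every type at $\lambda$ that contains $\sigma$ contains $\theta$.*

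This is proved in Section 3. Here are three instances of the Main Theorem.

(i) Let $F(\mu^+)$ consist of all $\theta<\mu$, with $\mu^-$ omitted when $\mu$ is eligible. This extends the theorem of Jech and Shelah to all cardinals.

(ii) Let $J\subseteq\{2,3,\dots\}$ contain no two consecutive integers. Make $F(\aleph_n)$ empty for $n\in J$. For the other $n\ge 2$, make it nonempty and as large as $(*)$ permits. This gives $2^{\aleph_0}$ maximal patterns below $\aleph_\omega$, with that of [6] corresponding to $J=\emptyset$.

(iii) Let $\mathcal T_{\mu^+}$ consist of $\emptyset$ and the set of all $\theta<\mu$. Then every eligible $\mu^+$ has a stationary set in which all stationary sets of points of cofinality below $\mu$ reflect fully.

Examples (ii) and (iii) give up some full reflection at one cardinal to gain more at the next. Below $\aleph_\omega$ they should be compared with [4], and we claim no priority for that idea or for individual patterns of this kind.

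## 2. Proof of Main Theorem

As in [8] and [6], we shoot clubs through traces and prove distributivity by absorbing the forcing into a collapse. To prescribe failures of reflection as well, we add sets $E_\lambda\subseteq\lambda$ such that, at each point of cofinality $\sigma$, the set $E_\lambda$ is a copy of a specified part of $E_\sigma$. This coherence allows the forcing for $E_\lambda$ to be absorbed without destroying the stationary sets that have to reflect. The auxiliary forcing used for the absorption is modelled on one in [3].

A forcing is *${<}\mu$-closed* if descending sequences of length less than $\mu$ have lower bounds. It is *${<}\mu$-distributive* if it adds no sequences of ordinals of length less than $\mu$. It is *$(\sigma+1)$-strategically closed* if player II, who moves at even stages including limits, can always complete a descending sequence of length $\sigma+1$.

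The conditions of $Col(\lambda,\beta)$ are functions from ordinals below $\lambda$ into $\beta$. For $Z\subseteq\lambda$, the conditions of $CU(Z)$ are closed bounded subsets of $\lambda$ contained in $Z$. Both are ordered by end-extension.

Besides the basic theory of iterations and of lifting embeddings [2], we use two standard facts.

*Absorption* ([2], §14). If $\chi=\chi^{<\mu}>\mu$ and $\mathbb R$ has a ${<}\mu$-closed dense subset of size at most $\chi$, then $\mathbb R\times Col(\mu,\chi)$ is forcing equivalent to $Col(\mu,\chi)$.

*Laver functions* ([7], applied in $V_\kappa$). Let $\lambda$ be ${<}\kappa$-supercompact, where $\kappa>\lambda$ is inaccessible. There is $f:\lambda\to\lambda$ such that for every cardinal $\chi\in(\lambda,\kappa)$ some $j:V\to M$ with critical point $\lambda$ satisfies $M^\chi\subseteq M$ and $j(f)(\lambda)=\chi<j(\lambda)$.

A function is *normal* if it is increasing and continuous. Call an uncountable $\mu$ *good* if GCH holds below $\mu$ and, in case $\mu=\rho^+$ with $\rho$ singular, $\square_\rho$ holds. Goodness is preserved by ${<}\mu$-distributive forcing. The first lemma is the approachability argument of Baumgartner and Shelah. Throughout, $\Theta$ is a sufficiently large regular cardinal.

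**Lemma 2.1.** *Let $\mu$ be good and let $X\subseteq S^\mu_\theta$ be stationary.*

*(a) For any $x\in H_\Theta$ there are $N\prec H_\Theta$ with $x,\theta\in N$ and $i=N\cap\mu\in X$, and a normal cofinal $b:\theta\to i$, such that $b|\zeta\in N$ for all $\zeta<\theta$.*

*(b) Every ${<}\theta^+$-closed forcing preserves the stationarity of $X$.*

**Proof.** (a) Take $N$ with $i=N\cap\mu\in X$ that contains $x,\theta,\mu$ and, if relevant, a square sequence $\langle C_\beta\rangle$. Every member of $N$ of size less than $\mu$ is a subset of $N$. If $\theta=\omega$, or if $\mu$ is not the successor of a singular cardinal, then $|\beta|^{<\theta}<\mu$ for $\beta<i$, and any $b$ works.

Otherwise $\mu=\rho^+$ with $\rho$ singular, and we choose $b$ with range in $C_i$. Each $b|\zeta$ enumerates a subset of $C_\beta=C_i\cap\beta$ for some limit point $\beta<i$ of $C_i$. Since $|C_\beta|<\rho$, all subsets of $C_\beta$ are in $N$.

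(b) Let $p$ force that $\dot C$ is club in $\mu$. Take $N,i,b$ as in (a), where $N$ contains $p$, $\dot C$, the forcing and a well-ordering of it. For $\zeta<\theta$, let $p_\zeta$ be the first condition that extends $p$ and all earlier terms and forces some specific ordinal above $b(\zeta)$ into $\dot C$. It is definable from $b|(\zeta+1)$, so it lies in $N$, and the ordinal can be taken below $i$. A lower bound of the sequence forces $i\in\dot C$. $\square$

For a set $t$ of regular cardinals, let $\operatorname{cof}(t)$ be the class of limit ordinals with cofinality in $t$. If $\operatorname{cf}\alpha=\sigma>\omega$, let $X[\alpha]=\{\zeta<\sigma:d(\zeta)\in X\}$, where $d:\sigma\to\alpha$ is normal and cofinal. We write $\equiv$ for equality modulo nonstationary sets. Up to $\equiv$, the set $X[\alpha]$ does not depend on $d$.

For $\lambda\in K$ let $\lambda'$ be the next member of $K$. We iterate with Easton support, with one stage $\mathbb P_\lambda$ for each uncountable $\lambda\in K$. Thus we take direct limits at regular limit points of $K$ and inverse limits at singular ones. Let $V^\lambda$ be the extension by the stages below $\lambda$. Stage $\mu$ produces sets $E_\mu,B_\mu\subseteq\mu$.

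We maintain the following by induction on $\lambda$.

**(2.2)** $V^\lambda$ is an extension by a forcing of size at most $\lambda$. In $V^\lambda$, for all uncountable $\mu<\lambda$ in $K$:

(a) the infinite cardinals up to $\lambda$ are the $\kappa_\alpha\le\lambda$, the regular ones are those in $K$, and GCH holds below $\lambda$;

(b) $\mu$ is good;

(c) $E_\mu[\alpha]\equiv E_\sigma\cap\operatorname{cof}(L(\mu,\sigma))$ whenever $\alpha<\mu$ and $\operatorname{cf}\alpha=\sigma>\omega$;

(d) for each $\theta\in U_{\mu'}$, both $E_\mu$ and its complement have stationary intersection with $B_\mu\cap S^\mu_\theta$.

Lemmas 2.4–2.6 below belong to the same induction.

Work in $V^\lambda$. If $\lambda=\rho^+$ with $\rho$ singular, then $\mathbb P_\lambda$ begins with Jensen's forcing for $\square_\rho$, which has size $\lambda$ and is $(\rho+1)$-strategically closed. In every case $\lambda$ is now good. The rest of $\mathbb P_\lambda$ is $\mathbb D_\lambda*\mathbb Q_\lambda$, defined as follows.

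**Definition of $\mathbb D_\lambda$.** Suppose that $\lambda=\mu^+$ is eligible. A condition is a tuple $(\gamma,e,w,a)$, where $\gamma<\lambda$ is its *height*, $w\subseteq e\subseteq\gamma+1$, and $a:S^\lambda_\mu\cap(\gamma+1)\to\mathcal T_\lambda$. For every $\alpha\le\gamma$ we require:

(D1) if $\operatorname{cf}\alpha=\sigma>\omega$, then $e[\alpha]\equiv E_\sigma\cap\operatorname{cof}(L(\lambda,\sigma))$;

(D2) if $\operatorname{cf}\alpha=\mu$, then $w\setminus\operatorname{cof}(a(\alpha))$ does not reflect at $\alpha$.

The order is end-extension. For initial $\lambda$ we omit $w$, $a$ and (D2). In that case (D1) just says that $e$ does not reflect.

The generic gives $E=E_\lambda$. For eligible $\lambda$ it also gives $W\subseteq E$ and a partition of $S^\lambda_\mu$ into the sets $A_t=\{\alpha:a(\alpha)=t\}$. Put

$$B_\lambda=\begin{cases}\lambda&\text{if $\lambda$ is initial,}\\ (\lambda\setminus S^\lambda_\mu)\cup A_\emptyset&\text{if $\lambda=\mu^+$ is eligible,}\end{cases}$$

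where $A_\emptyset$ is empty if $\emptyset\notin\mathcal T_\lambda$.

For eligible $\lambda=\mu^+$ let $Y=E_\mu\cap\operatorname{cof}(U_\lambda)$. We have $L(\lambda,\mu)=U_\lambda$, and $L(\lambda,\sigma)=U_\lambda\cap L(\mu,\sigma)$ for $\sigma<\mu$. Normal functions preserve the cofinality of limit ordinals. So (2.2)(c) gives, for all $k\le\mu$,

$$Y[k]\equiv E_\sigma\cap\operatorname{cof}(L(\lambda,\sigma))\qquad\text{if }\operatorname{cf}k=\sigma>\omega.\tag{2.3}$$

For initial $\lambda$ let $Y=\emptyset$. Then (2.3) holds for all $k<\lambda$.

**Lemma 2.4.** *$\mathbb D_\lambda$ has size $\lambda$ and is $(\sigma+1)$-strategically closed for every $\sigma<\lambda$, hence ${<}\lambda$-distributive. It forces that $S^\lambda_\theta\cap E$ and $S^\lambda_\theta\setminus E$ are stationary for all $\theta<\lambda$. If $\lambda$ is eligible, it also forces that $S^\lambda_\theta\cap W$, $A_t\cap E$ and $A_t\setminus E$ are stationary for all $\theta<\lambda$ and $t\in\mathcal T_\lambda$.*

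**Proof.** The size follows from GCH below $\lambda$. In the game we may assume that every move increases the height. Let $\gamma_i$ be the height of the $i$th move. At a limit stage $k$, player II takes the union of the play and adds the point $\gamma_k=\sup_{i<k}\gamma_i$. She puts $\gamma_k$ into $e$ exactly when $k\in Y$, and keeps it out of $w$.

Suppose that she has done so at all limit stages below $k\le\sigma$. If $\operatorname{cf}k>\omega$, then $e[\gamma_k]\equiv Y[k]$, so (D1) holds at $\gamma_k$ by (2.3). Also $w$ misses a club in $\gamma_k$, so (D2) holds for any value of $a(\gamma_k)$. If $\operatorname{cf}k=\omega$, there is no requirement. Thus II can move. In fact, every way of deciding $e,w,a$ at $\gamma_k$ with $w\subseteq e$ gives a condition.

By induction on $\beta<\lambda$, the conditions of height at least $\beta$ are dense: for limit $\beta$, use a play of length $\operatorname{cf}\beta+1$.

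Now let $\dot C$ name a club. Consider a play of length $\theta+1$ in which each move of player I forces into $\dot C$ an ordinal between the previous height and the new one. The last move forces $\gamma_\theta\in\dot C$, and we may decide $e,w,a$ at $\gamma_\theta$ as we wish. This proves all the stationarity claims. $\square$

**Definition of $\mathbb Q_\lambda$.** The forcing so far has size at most $\lambda$. By the Lévy–Solovay theorem, $\lambda'$ is still ${<}\lambda''$-supercompact. Fix a Laver function $f_\lambda:\lambda'\to\lambda'$. The forcing $\mathbb Q_\lambda$ is an iteration of length $\lambda'$ with supports of size less than $\lambda$. Its $\xi$th iterand is

- $Col(\lambda,\max\{\lambda,\xi,f_\lambda(\xi)\})$ if $\xi$ is even (limit ordinals count as even);
- $CU(Z_\xi)$ if $\xi$ is odd.

At an odd stage $\xi$, bookkeeping provides a set $S_\xi\subseteq\lambda$. Suppose that $\lambda$ is eligible and that $S_\xi$ is, at that stage, a stationary subset of $S^\lambda_\theta$ for some $\theta<\lambda^-$. Then we let

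$$Z_\xi=Tr(S_\xi)\cup\Big(\lambda\setminus\bigcup\{A_t:\theta\in t\}\Big).$$

In every other case $Z_\xi=\lambda$.

The proper initial segments $\mathbb Q_\lambda|\xi$ have size less than the inaccessible $\lambda'$, and $\mathbb Q_\lambda$ has size $\lambda'$ and the $\lambda'$-chain condition. So we can arrange that every subset of $\lambda$ in the extension occurs as some $S_\xi$.

For initial $\lambda$, the iteration and its segments are ${<}\lambda$-closed. For eligible $\lambda=\mu^+$ they are ${<}\mu$-closed, because $Z_\xi\supseteq\lambda\setminus S^\lambda_\mu$. The main point is the next lemma, whose proof ends this section.

**Lemma 2.5.** *If $\lambda$ is eligible, then $\mathbb Q_\lambda$ is ${<}\lambda$-distributive and preserves the stationarity of every $A_t$.*

We first deduce the theorem from it.

**Lemma 2.6.** *Let $\xi<\lambda'$, and let $X\subseteq B_\lambda\cap S^\lambda_\theta$ be stationary in the extension by $\mathbb Q_\lambda|\xi$. Then the rest of $\mathbb Q_\lambda$ preserves the stationarity of $X$.*

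**Proof.** Work in the extension by $\mathbb Q_\lambda|\xi$, where $\lambda$ is good. Lemma 2.1(b) applies unless $\lambda=\mu^+$ is eligible and $\theta=\mu$. In that case $X\subseteq A_\emptyset$.

Let $q$ force that $\dot C$ is club. Since $\mu^{<\mu}=\mu$, there is $N\prec H_\Theta$ of size $\mu$ that contains $q$, $\dot C$ and the forcing, is closed under sequences of length less than $\mu$, and has $\delta=N\cap\lambda\in X$. Build a descending sequence $\langle q_i:i<\mu\rangle$ of members of $N$ below $q$ that meets every dense open set in $N$.

For $\eta$ in the union of the supports, which is a subset of $N$, let $q^*(\eta)$ name $\bigcup_iq_i(\eta)$, with $\delta$ added when $\eta$ is odd. We check by induction on $\eta$ that $q^*|\eta$ is a lower bound of the $q_i|\eta$. The collapse coordinates are ${<}\lambda$-closed. At an odd coordinate, density and elementarity show that the ordinals $\max q_i(\eta)$ are forced to be below $\delta$ and cofinal in it, and $\delta\in A_\emptyset\subseteq Z_\eta$.

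So $q^*$ is a lower bound of the sequence. It forces that $\dot C$ is unbounded in $\delta$, and hence that $\delta\in\dot C$. $\square$

We now verify (2.2) at $\lambda'$. The forcing $\mathbb P_\lambda$ is ${<}\lambda$-distributive and makes $2^\lambda=\lambda'=\lambda^+$. This gives (a) and (b), and (D1) gives (c). For (d), let $\theta\in U_{\lambda'}$. If $\lambda$ is eligible and $\theta=\lambda^-$, then $\emptyset\in\mathcal T_\lambda$ by (A1), and $B_\lambda\cap S^\lambda_\theta=A_\emptyset$. Otherwise $S^\lambda_\theta\subseteq B_\lambda$. In both cases Lemmas 2.4 and 2.6 apply.

For $\sigma\in K$, each stage above $\sigma'$ is $(\sigma+1)$-strategically closed, and so is the iteration of these stages. Stage $\sigma'$ is ${<}\sigma'$-distributive. Therefore:

**(2.7)** Every $\sigma$-sequence of ordinals in a later model belongs to $V^{\sigma'}$.

This handles the limit steps. Let $\rho$ be a limit point of $K$, and let $\lambda\in\{\rho,\rho^+\}$ be the least member of $K$ that is at least $\rho$. By GCH, the forcing below $\lambda$ has size at most $\lambda$. By (2.7), the parts of (2.2) concerning cardinals below $\rho$ persist.

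If $\lambda$ became singular, its cofinality would be some $\sigma\in K\cap\rho$. By (2.7) it would be singular in $V^{\sigma'}$, an extension by a forcing of size less than $\lambda$, which is impossible. If $\rho$ is singular, then (2.7) also gives $2^\rho=\rho^{\operatorname{cf}\rho}=\lambda$.

The tails of the iteration are increasingly strategically closed, so as usual the final model satisfies ZFC. By (2.2) and (2.7), it has the required cardinals and satisfies GCH, and its subsets of $\lambda$ are those of $V^{\lambda'}$.

For part (a) of the theorem, the sets $A_t$ are stationary by Lemma 2.5. Let $\theta\in t$ and let $S\subseteq S^\lambda_\theta$ be stationary. Then $S=S_\xi$ for some odd $\xi$, and $S$ was stationary at that stage. The club added there meets $A_t$ only inside $Tr(S)$. The trace does not change later, since no bounded subsets of $\lambda$ are added. If $\theta<\mu$ and $\theta\notin t$, then $W\cap S^\lambda_\theta$ is stationary by Lemmas 2.4 and 2.6, and by (D2) it reflects at no point of $A_t$.

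For part (b), first suppose that $\theta\notin L(\lambda,\sigma)$. Then $E_\lambda\cap S^\lambda_\theta$ is stationary by the same lemmas, and by (D1) it reflects at no point of cofinality $\sigma$. If $\theta\in L(\lambda,\sigma)$, then Proposition 1.4(b) applies, because $U_\nu\subseteq R(\nu)$ by part (a).

### Proof of Lemma 2.5

Let $\lambda=\mu^+$ be eligible, and fix $t\in\mathcal T_\lambda$. Write $\mathbb D=\mathbb D_\lambda$ and $\mathbb Q=\mathbb Q_\lambda$. Let $V^\lambda=V_0[G]$, where $G$ is generic for $\mathbb Q_\mu$ over $V_0$, and let $V_1=V^\lambda[H_0]$, where $H_0$ is generic for $\mathbb D$.

For a limit ordinal $k<\mu$ and $\beta<\lambda$, call the pair $(k,\beta)$ *legal* if

$$\beta\in E\iff k\in Y,\qquad\text{and}\qquad \beta\in W\implies\operatorname{cf}k\in t .$$

In $V_1$, let $\mathbb T$ consist of the normal functions $u:k+1\to\lambda$, with $k<\mu$, such that $(i,u(i))$ is legal for every limit $i\le k$. It is ordered by extension. We write $k(u)=k$ and $\operatorname{top}(u)=u(k)$.

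**Lemma 2.8.** *For every $\xi<\lambda'$, the forcing $\mathbb D*(\mathbb Q|\xi\times\mathbb T)$ has a ${<}\mu$-closed dense subset in $V^\lambda$. The forcing $\mathbb T$ adds a normal cofinal function $c:\mu\to\lambda$.*

**Proof.** Consider the conditions $(p,\dot q,\check u)$ with $u\in V^\lambda$ and $\operatorname{top}(u)$ equal to the height of $p$. They are dense: decide $u$, raise the height of $p$ above $\operatorname{top}(u)$, and append this height to $u$.

Take a descending sequence of such conditions, of limit length less than $\mu$. If the $u$'s stabilize, so do the $p$'s. Otherwise the union of the $u$'s is a normal function on a limit ordinal $k<\mu$, cofinal in the supremum $\gamma$ of the heights. Let $e$ be the union of the $e$-parts. If $\operatorname{cf}k>\omega$, then $e[\gamma]\equiv Y[k]$, so (D1) holds at $\gamma$ by (2.3). Requirement (D2) does not apply, since $\operatorname{cf}\gamma<\mu$. Put $\gamma$ into $e$ exactly when $k\in Y$, keep it out of $w$, and let $u(k)=\gamma$.

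In either case we have lower bounds for the first and third coordinates. The ${<}\mu$-closure of $\mathbb Q|\xi$ gives one for the second.

Finally, $u$ can always be extended by one arbitrarily large value. By closure, $k(u)$ can therefore be made arbitrarily large below $\mu$. $\square$

The next lemma is where (A2) is used. Condition (A1) enters through (2.2)(d).

**Lemma 2.9.** *Let $V_2$ be a generic extension of $V_1$ with no new $\mu$-sequences of ordinals. Let $\theta\in t$, and let $S\subseteq S^\lambda_\theta$ be stationary in $V_2$. Then $\mathbb T$ forces over $V_2$ that*

$$\{i\in B_\mu\cap S^\mu_\theta:c(i)\in S\}$$

*is stationary in $\mu$.*

**Proof.** Work in $V_2$. We may assume that $S\subseteq E$ or $S\cap E=\emptyset$. Let $X$ be $B_\mu\cap S^\mu_\theta\cap E_\mu$ in the first case and $(B_\mu\cap S^\mu_\theta)\setminus E_\mu$ in the second. Since $\theta\in t\subseteq U_\lambda$, the set $X$ is stationary by (2.2)(d), and every pair in $X\times S$ is legal.

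Let $u_0\in\mathbb T$, and let $\dot C$ name a club in $\mu$. For $u\in\mathbb T$, $k<\mu$ and $\beta<\lambda$, choose an extension $v=\Phi(u,k,\beta)$ of $u$ such that $\operatorname{top}(v)>\beta$ and $v$ forces that $\dot C$ meets the interval $(k,k(v))$.

At most $\mu^{<\mu}=\mu$ conditions have any given top. So there is $\delta\in S$ above $\operatorname{top}(u_0)$ such that

$$\operatorname{top}(\Phi(u,k,\beta))<\delta\quad\text{whenever }\operatorname{top}(u),\beta<\delta\text{ and }k<\mu.$$

Fix a normal cofinal $d:\theta\to\delta$. By Lemma 2.1(a), choose $N$ containing $u_0,\Phi,d,\theta$ with $i=N\cap\mu\in X$, and a normal cofinal $b:\theta\to i$ whose proper initial segments are in $N$.

Suppose that $\theta>\omega$. By (D1) at $\delta$ and (2.3) at $i$, there is a club $I\subseteq\theta$ of limit ordinals such that for $\zeta\in I$,

$$d(\zeta)\in E\iff\zeta\in E_\theta\cap\operatorname{cof}(L(\lambda,\theta))\iff b(\zeta)\in Y .$$

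If $\zeta\in I$ and $d(\zeta)\in W$, then $d(\zeta)\in E$, so $\operatorname{cf}b(\zeta)=\operatorname{cf}\zeta\in L(\lambda,\theta)$. By (A2), $L(\lambda,\theta)\subseteq t$. Hence $(b(\zeta),d(\zeta))$ is legal for every $\zeta\in I$. If $\theta=\omega$, let $I=\omega$.

We construct a descending sequence $\langle u_\varepsilon:\varepsilon<\theta\rangle$ of conditions in $N$ with tops below $\delta$. Membership in $N$ ensures that $k(u_\varepsilon)<i$. Given $u_\varepsilon$, let $\zeta_\varepsilon$ be the least $\zeta\in I$ with $b(\zeta)\ge k(u_\varepsilon)$ and $d(\zeta)\ge\operatorname{top}(u_\varepsilon)$, and put

$$u_{\varepsilon+1}=\Phi\big(u_\varepsilon,b(\zeta_\varepsilon),d(\zeta_\varepsilon)\big).$$

The ordinals $\zeta_\varepsilon$ strictly increase.

At a limit $\varepsilon<\theta$, let $\zeta\in I$ be the supremum of the ordinals chosen so far. The union of the earlier conditions has domain $b(\zeta)$ and is cofinal in $d(\zeta)$. Adding the legal pair $(b(\zeta),d(\zeta))$ gives $u_\varepsilon$. The construction up to this point is definable from $u_0$, $\Phi$, $d$, $b|(\zeta+1)$ and $I\cap(\zeta+1)$. These all lie in $N$, the last because $2^{|\zeta|}\le\theta\subseteq N$. Thus $u_\varepsilon\in N$.

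The union of the whole sequence has domain $i$ and is cofinal in $\delta$. Adding the legal pair $(i,\delta)$ gives an extension of $u_0$ that forces $i\in\dot C$ and $c(i)=\delta\in S$. $\square$

We now prove by induction on $\xi<\lambda'$ that $\mathbb Q|\xi$ adds no $\mu$-sequences of ordinals and preserves the stationarity of $A_t$. By the chain condition this suffices.

In $V_1$, fix $q\in\mathbb Q|\xi$, a name $\dot\varphi$ for a $\mu$-sequence of ordinals, and a name $\dot C$ for a club in $\lambda$. We need an extension of $q$ that decides every value of $\dot\varphi$ and forces a member of $A_t$ into $\dot C$.

Choose a regular $\chi\in(\lambda,\lambda')$ such that, in $V^\lambda$, we have $\chi^{<\mu}=\chi$ and

$$\mathbb R=\mathbb D*(\mathbb Q|\xi\times\mathbb T)\in H_\chi.$$

Take $j:V_0\to M$ with critical point $\lambda$ such that $M^\chi\subseteq M$ and $j(f_\mu)(\lambda)=\chi$. Then $M[G]$ is closed under $\chi$-sequences in $V^\lambda$, and $j(\mathbb Q_\mu)$ begins with $\mathbb Q_\mu*Col(\mu,\chi)$. By Lemma 2.8 and absorption, this collapse is equivalent in $M[G]$ to $\mathbb R\times Col(\mu,\chi)$.

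Let $H\times c\times g$ be generic over $V_1$ for $\mathbb Q|\xi\times\mathbb T\times Col(\mu,\chi)$, with $q\in H$. Then

$$M'=M[G][H_0][H][c][g]$$

is a generic extension of $M$ by $j(\mathbb Q_\mu)|(\lambda+1)$. Force with the rest of $j(\mathbb Q_\mu)$ to obtain a generic $G^*$, and lift the embedding to $j:V^\lambda\to M[G^*]$.

By elementarity, $j(\mathbb Q_\mu)$ is ${<}\mu$-distributive over $M$. In $M[G^*]$ we therefore have $\operatorname{cf}\lambda=|\chi|=\mu$ and $j(\lambda)=\mu^+$, and the ordinals below $\lambda$ have the same cofinalities as in $V^\lambda$.

**Lemma 2.10.** *Let $\eta<\xi$ and $\theta\in t$, and let $S\subseteq S^\lambda_\theta$ be stationary in $V_1[H|\eta]$. Then $S$ belongs to $M[G^*]$ and is stationary in $\lambda$ there.*

**Proof.** The set $S$ has a name in $H_\chi$ of $V^\lambda$, so $S\in M'$. By the induction hypothesis, Lemma 2.9 applies to $V_2=V_1[H|\eta]$. Thus

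$$X=\{i\in B_\mu\cap S^\mu_\theta:c(i)\in S\}$$

is stationary in $V_2[c]$.

By Lemma 2.8, $c$ adds no sequences of length less than $\mu$. So in $V_2[c]$ the cardinal $\mu$ is good, and the forcing that adds $g$ and the rest of $H$ is ${<}\mu$-closed. By Lemma 2.1(b), $X$ is stationary in $V_1[H][c][g]$, and hence in the smaller model $M'$.

Now apply Lemma 2.6 for the earlier stage $\mu$, transferred by $j$. Since $j(B_\mu)=B_\mu$, it shows that the rest of $j(\mathbb Q_\mu)$ preserves the stationarity of $X$. Finally, $c$ is normal and cofinal in $\lambda$ and maps $X$ into $S$. $\square$

It remains to find master conditions. The embedding $j$ fixes every condition of $\mathbb D$. It also fixes the parameters $\mathcal T_\lambda$ and $\langle E_\sigma,L(\lambda,\sigma):\omega<\sigma\le\mu\rangle$.

Let $p^*$ be the union of $H_0$, extended to height $\lambda$ by keeping $\lambda$ out of $e$ and $w$ and setting $a(\lambda)=t$. The function $c$ witnesses that $E[\lambda]\equiv Y$ and that $W\setminus\operatorname{cof}(t)$ is nonstationary in $\lambda$. These are (D1) and (D2) at $\lambda$, so $p^*\in j(\mathbb D)$. Force a generic $H_0^*$ containing $p^*$, and lift again to

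$$j:V_1\to M_1=M[G^*][H_0^*].$$

Note that $\lambda\in j(A_t)$.

For even $\eta<\xi$, let $h_\eta$ be the collapsing function with domain $\lambda$ that $H$ adds at coordinate $\eta$. For odd $\eta<\xi$, let $C_\eta$ be the club added there. Define $q^*$ with support $j''\xi$ by letting $q^*(j(\eta))$ be the canonical name for

$$j\circ h_\eta\quad(\eta\text{ even}),\qquad\qquad C_\eta\cup\{\lambda\}\quad(\eta\text{ odd}).$$

Since $j|\chi\in M$, we have $q^*\in M_1$, and its support has size at most $\mu$ there.

We show by induction on $\eta\le\xi$ that $q^*|j(\eta)$ is a condition extending $j(s|\eta)$ for all $s\in H$. Limit steps are immediate, because the support of $j(s)$ is the pointwise image of the support of $s$.

For the successor step, let $\eta<\xi$ and let $H^*$ be generic for $j(\mathbb Q|\eta)$ with $q^*|j(\eta)\in H^*$. Then $j$ lifts to an embedding of $V_1[H|\eta]$ into $M_1[H^*]$. If $\eta$ is even, then $j\circ h_\eta$ is a condition extending every $j(h_\eta|\gamma)$ for $\gamma<\lambda$.

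If $\eta$ is odd, then $C_\eta\subseteq Z_\eta=j(Z_\eta)\cap\lambda$, so we only need $\lambda\in j(Z_\eta)$. As $\lambda\in j(A_t)$, this is automatic unless $S_\eta$ is a stationary subset of $S^\lambda_\theta$ for some $\theta\in t$. In that case $j(S_\eta)\cap\lambda=S_\eta$ is stationary in $M[G^*]$ by Lemma 2.10. By the induction hypothesis on $\xi$ and elementarity, $H_0^**H^*$ adds no $\mu$-sequences, and hence no subsets of $\lambda$. So $j(S_\eta)$ reflects at $\lambda$ in $M_1[H^*]$, as required.

Thus $q^*\in j(\mathbb Q|\xi)$ extends $j(s)$ for every $s\in H$, including $j(q)$. Each value of $\dot\varphi$ is decided by a member of $H$, and $j(\mu)=\mu$, so $q^*$ decides every value of $j(\dot\varphi)$. Members of $H$ force unboundedly many ordinals below $\lambda$ into $\dot C$, so $q^*$ forces $\lambda\in j(\dot C)$. Since $\lambda\in j(A_t)$, elementarity gives the required extension of $q$ in $V_1$.

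This proves Lemma 2.5 and the Main Theorem. $\square$

## 3. Negative results

Here we prove Proposition 1.4, which shows that admissibility is necessary. Part (a) is the argument of [6, Proposition 1.6]. We include the part of Shelah's partial square construction [10] that it needs. Part (b) uses the transitivity of reflection recorded in [3].

**Proof of Proposition 1.4.** (a) Let $\lambda=\mu^+$. For $0<\beta<\lambda^+$ fix a surjection $g_\beta:\lambda\to\beta$. If $0<\beta<\gamma$, then $g_\beta''i=\beta\cap g_\gamma''i$ for club many $i<\lambda$.

For $\gamma\in S^{\lambda^+}_\mu$ fix a club $C_\gamma\subseteq\gamma\setminus\{0\}$ of order type $\mu$. There is $i<\lambda$ such that $C_\gamma\subseteq g_\gamma''i$ and the above equation holds for all $\beta\in C_\gamma$. Let $\rho<\lambda$ be the order type of $g_\gamma''i$. It has cofinality $\mu$. The pair $(i,\rho)$ is constant on some stationary $S\subseteq S^{\lambda^+}_\mu$, and we fix this value.

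Let $h(\beta)$ be the order type of $g_\beta''i$, with $h(0)=0$. For $\gamma\in S$, the function $h|C_\gamma$ is increasing and cofinal in $\rho$. Choose $\langle\rho_k:k<\mu\rangle$ cofinal in $\rho$, and let

$$X_k=\{\beta<\lambda^+:h(\beta)<\rho_k\text{ or }h(\beta)\ge\rho\}.$$

These $\mu$ sets cover $\lambda^+$. For $\gamma\in S$, each $X_k\cap C_\gamma$ is bounded in $\gamma$. So no $X_k$ reflects at a point of $S$.

By hypothesis, $S$ reflects at some $\delta$ of cofinality $\lambda$. Let $d:\lambda\to\delta$ be normal and cofinal. Then $A=S^\lambda_\mu\cap d^{-1}[S]$ is stationary, and no $d^{-1}[X_k]$ reflects at a point of $A$. For each $\theta<\mu$, one of the $\mu$ sets $S^\lambda_\theta\cap d^{-1}[X_k]$ is stationary. Hence every stationary subset of $A$ has type $\emptyset$. Since $F(\lambda)$ is contained in every type, it is empty.

(b) Every regular cardinal in $(\sigma,\lambda]$ is eligible, so $\lambda=\sigma^{+n}$ for some finite $n\ge1$. We show by induction on $n$ that each stationary $S\subseteq S^\lambda_\theta$ reflects at a point of cofinality $\sigma$.

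The set $S$ reflects at some $\delta$ of cofinality $\lambda^-$, which settles the case $n=1$. If $n>1$, pull $S\cap\delta$ back to $\lambda^-$ along a normal cofinal function, restricted to limit ordinals. By the induction hypothesis, the resulting set reflects at a point of cofinality $\sigma$, and $S$ reflects at the image of that point.

Applying this to $S\cap C$ for arbitrary clubs $C$ shows that $S'=Tr(S)\cap S^\lambda_\sigma$ is stationary. If $\sigma$ belongs to the type of $A$, then $S'$ reflects fully in $A$. Since $Tr(S')\subseteq Tr(S)$, so does $S$. $\square$

Corollary 1.3 characterizes $F$ and the pair $(F,R)$ at all cardinals, and the spectra below $\aleph_\omega$. Above $\aleph_\omega$, the Main Theorem and Proposition 1.4 characterize the systems of nonempty spectra, but we have not determined whether a spectrum can be empty there. Nor do we claim that the large cardinal hypothesis is optimal.
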